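\documentclass[12pt,twoside]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\begin{document}

\begin{center}
{\LARGE Exact classical simulation of spin measurements on the spin-$s$ singlet state with logarithmic communication}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For every spin $s$, we reproduce exactly the whole joint distribution of spin measurements on the spin-$s$ singlet state, using $2\log_2 d+O(1)$ cbits of one-way communication in the worst case, where $d=2s+1$. Earlier bounded protocols for general $s$ were designed to match only the marginals and the mean product of the outcomes. Our protocol even allows the receiver to make an arbitrary measurement, and for this task its leading term is optimal. When both parties measure spin, at least $(6/5-o(1))\log_2 d$ one-way cbits are necessary.
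\end{abstract}

\section{Introduction}

By Bell's theorem [1], two separated parties who share only random variables cannot reproduce all the measurement statistics of an entangled pure state. They may succeed if they also communicate, and the number of classical bits (cbits) they need measures the nonlocality of those statistics.

Alice and Bob each receive the description of a measurement. Their outputs $\alpha$ and $\beta$ must have exactly the quantum joint distribution. They share an unlimited random variable $\lambda$, independent of the inputs, into which all private randomness can be absorbed. All strategies are assumed measurable. If at most $K$ different messages can occur for each $\lambda$, the worst-case cost is $\log_2K$ cbits. Communication goes from Alice to Bob unless we say otherwise. For two-way protocols, $K$ counts transcripts.

The problem goes back to Maudlin [2], Brassard, Cleve and Tapp [3], and Steiner [4]. Toner and Bacon [5] simulated projective measurements on the spin-$1/2$ singlet with one cbit. Two cbits suffice for all measurements on two qubits [6], and for correlators of binary observables in any dimension [7]. Recently de Gois, Santos and Vieira [8] showed that $357$ cbits suffice for two qutrits, but that no finite number suffices for general measurements on a maximally entangled state with $d\ge4$. A finite \emph{average} cost is always possible [9]; Castellano, Sekatski and Brunner [10] achieve $O(d\log d)$ with one-way communication.

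For spin observables, Ahanj, Joag and Ghosh gave a protocol with $\log_2d$ cbits when $d$ is a power of two [11], and then one with $\lceil\log_2(s+1)\rceil$ cbits for all $s$ [12]. They conjectured a lower bound of $\log_2 d$ [12]. What these papers verify, however, is the marginals and $\langle\alpha\beta\rangle$, and for that one cbit is enough (see [13] and section 2). For the joint distribution we know of no earlier protocol of finite worst-case cost for any $s\ge3/2$, and of no lower bound that grows with $s$.

In this paper we obtain both. Let $C_{\rm spin}$ be the least worst-case cost when both parties measure spin components. Let $C_{\rm any}$ be the least cost when Alice measures a spin component and Bob measures any POVM with finitely many outcomes. We prove that
\begin{align}
C_{\rm spin}\le C_{\rm any}&\le 2\log_2d+O(1),\label{A}\\
C_{\rm any}&\ge 2\log_2d-8\log_2\log_2d-O(1),\label{B}\\
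C_{\rm spin}&\ge (6/5-o(1))\log_2d.\label{C}
\end{align}
The bound (\ref{B}) also holds for two-way protocols, and so does (\ref{C}) with $1/16$ in place of $6/5$. Thus spin measurements cost $\Theta(\log d)$ cbits in either model.

Section 2 describes the distribution to be simulated. Section 3 simulates a slowly varying two-parameter family of states at a cost independent of the dimension, and section 4 deduces (\ref{A}). Sections 5 and 6 prove (\ref{B}) and (\ref{C}). Section 7 contains our conclusions. We write $A\lesssim B$ for $A=O(B)$.

\section{Joint distribution in the spin-$s$ singlet state}

Let $|m,\ha\rangle$ be the eigenvector of $\ha\cdot{\bf J}$ with eigenvalue $m\in\{-s,\dots,s\}$. The singlet state
$$|\psi_s^-\rangle=d^{-1/2}\sum_m(-1)^{s-m}|m\rangle\otimes|-m\rangle$$
is rotation invariant. So when Alice measures $\ha\cdot{\bf J}$, her outcome $m$ is uniform and Bob's particle is left in $|-m,\ha\rangle$. If Bob measures $\hb\cdot{\bf J}$, with $\ha\cdot\hb=\cos\theta$, then
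\begin{equation}\label{joint}
{\rm Prob}(\alpha=m,\ \beta=-n)=d^{-1}D_{nm}(\theta)^2,
\end{equation}
where $D$ is Wigner's real rotation matrix.

This is much more than the relation $\langle\alpha\beta\rangle=-\frac13s(s+1)\,\ha\cdot\hb$. That relation, with uniform marginals, follows on multiplying the two $\pm1$ outputs of the Toner--Bacon protocol by a shared uniform element of $\{-s,\dots,s\}$. The protocol of [11], for $d=2^k$, runs $k$ independent copies of the Toner--Bacon protocol. It gives the event $\alpha=s$, $\beta=-s$ the probability $d^{-1}\cos^{2k}(\theta/2)$, whereas (\ref{joint}) gives $d^{-1}\cos^{2(d-1)}(\theta/2)$. These functions agree only for $d=2$.

The rest of this section is needed only for the lower bounds. It derives two estimates of a classical kind [14, 15], with the uniformity that we require.

\medskip\noindent{\bf An integral formula.}
Represent $|m\rangle$ by $e_m(z)=\binom{2s}{s+m}^{1/2}z_1^{s+m}z_2^{s-m}$. Then $e_m(z')=\sum_nD_{nm}(\theta)e_n(z)$, where
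$$z'=\left(z_1\cos\tfrac\theta2-z_2\sin\tfrac\theta2,\ z_1\sin\tfrac\theta2+z_2\cos\tfrac\theta2\right).$$
Put $\mu=m/s$ and $\mu'=n/s$, both bounded away from $\pm1$, and put $c=\sqrt{1-\mu^2}$, $c'=\sqrt{1-\mu'^2}$. Choose
$$z=\left(\sqrt{(1+\mu')/2}\;e^{i\varphi/2},\ \sqrt{(1-\mu')/2}\;e^{-i\varphi/2}\right).$$
Taking a Fourier coefficient in $\varphi$ and using Stirling's formula gives
\begin{equation}\label{int}
D_{nm}(\theta)=\frac{1+O(1/s)}{2\pi}\sqrt{\frac{c'}{c}}\int_{-\pi}^{\pi}e^{isF}\dd\varphi,
\end{equation}
$$iF=(1+\mu)\log\frac{z_1'}{\sqrt{(1+\mu)/2}}+(1-\mu)\log\frac{z_2'}{\sqrt{(1-\mu)/2}}-i\mu'\varphi .$$
The integrand is periodic. For small $\theta$ the logarithms are continued from $\theta=0$. Let
$$t=|z_1'|^2-|z_2'|^2=\mu'\cos\theta-c'\sin\theta\cos\varphi .$$
Then ${\rm Im}\,F$ is the relative entropy of the distribution $(1\pm\mu)/2$ with respect to $(1\pm t)/2$. It vanishes when $t=\mu$, and it is at least $(t-\mu)^2/2$ by Pinsker's inequality. At a point where $t=\mu$, differentiation at fixed $\mu$ gives $i\,\dd F=2\langle z',\dd z'\rangle-i\,\dd(\mu'\varphi)$, that is,
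\begin{equation}\label{dF}
\partial_\varphi F=0,\qquad \partial_\theta F=c'\sin\varphi,\qquad \partial_{\mu'}F=-\varphi .
\end{equation}

\medskip\noindent{\bf Decay.}
Let $|m|,|n|\le s/2$, and fix a small $\theta_0>0$. For $\theta_0\le\theta\le\pi-\theta_0$, Pinsker's inequality bounds the integral in (\ref{int}) by $O(s^{-1/4})$. For $\theta<\theta_0$ we have
$${\rm Re}\,F=(\mu-\mu')\varphi+A\theta\sin\varphi+O(\theta^2)$$
in the $C^3$ norm in $\varphi$, with $A$ bounded below by a positive constant. Also $e^{-s\,{\rm Im}F}\le1$ has a bounded number of monotone pieces. Van der Corput's lemma for second and third derivatives [16, Ch.~VIII] then bounds the integral by $O((s\theta)^{-1/3})$. Angles near $\pi$ follow on reversing $\hb$. Since $|D_{nm}|\le1$, we obtain
\begin{equation}\label{decay}
D_{nm}(\theta)^2\lesssim(s\sin\theta)^{-1/2}\qquad(|m|,|n|\le s/2).
\end{equation}

\medskip\noindent{\bf Interference fringes.}
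Write $\mu'=\mu+\theta\kappa$, and keep $(\mu,\kappa/c)$ in a compact subset of $(-1,1)^2$. As $F=0$ at $\theta=0$, the function $G=F/\theta$ is smooth in $(\varphi,\theta,\mu,\kappa)$ near $\theta=0$. By (\ref{dF}) it equals $c\sin\varphi-\kappa\varphi$ at $\theta=0$. Hence for small $\theta$ its only stationary points are the two solutions $\pm\varphi_0$ of $t=\mu$, with $0<\varphi_0<\pi$. They are nondegenerate, and $\varphi_0$ is smooth with $\cos\varphi_0=\kappa/c$ at $\theta=0$.

Define the real phase $\Psi=sF(\varphi_0)=s\theta\,G(\varphi_0)$. Apply stationary phase for phases with non-negative imaginary part [17, Theorems 7.7.1 and 7.7.5], with large parameter $s\theta$. The two points give conjugate contributions, whose sum is proportional to $\cos(\Psi-\pi/4)$. Squaring gives
\begin{equation}\label{fringe}
D_{nm}(\theta)^2=\frac{1+\sin2\Psi+o(1)}{\pi s\theta\sqrt{c^2-\kappa^2}},
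\end{equation}
uniformly as $\theta\to0$ and $s\theta\to\infty$.

\section{Classical simulation of a slowly varying family of states}

In this section Alice holds a point $x$ of $I=[0,1)^2$, and we put $I^*=[-1,2]^2$. An \emph{encoding} is a rule by which she computes, from $x$ and $\lambda$, a message in a fixed finite alphabet. Call a family of non-negative functions on $I$ \emph{admissible} if there are one encoding and one constant $w>0$ such that, for each $f$ in the family, Bob can accept with probability exactly $wf(x)$ for all $x$. Alice does not know $f$.

By running independent encodings side by side, we see that finite unions, sums and products of admissible families are admissible. We may also cut $I$ into a fixed number of subsquares and treat each separately, since Alice can name hers.

Our aim is to show that squares of smooth functions are admissible. The difficulty lies at their zeros, where Bob must never accept. Obtaining a Born probability up to a constant factor from random regions is also the first step of the qutrit protocol of [8]. Letting $\lambda$ choose a resolution is an idea used in [10], and the stopping rule in Step 4 follows Fefferman and Phong [18].

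\medskip\noindent{\bf Step 1: positive functions.}
Let $(t_1,t_2)$ be shared and uniform in $I$. Alice sends the two bits $b_i={\bf 1}[t_i<x_i]$. For $f\in C^2$, Bob can compute
\begin{equation}\label{est}
\tilde f=f(0)+b_1\,\partial_1f(t_1,0)+b_2\,\partial_2f(0,t_2)+b_1b_2\,\partial_1\partial_2f(t_1,t_2).
\end{equation}
Its mean is $f(x)$, by the fundamental theorem of calculus. Suppose that a family is bounded in $C^2$ and bounded below by a positive constant. After restriction to small subsquares and rescaling, $\tilde f$ is non-negative and bounded, and Bob accepts with probability $w\tilde f$. So every such family is admissible.

\medskip\noindent{\bf Step 2: a double zero along a curve.}
Fix $\Gamma>0$. We show that the functions $(x_2-g(x_1))_+^2$ are admissible, where $g\in C^6(\mathbb R)$ satisfies $|g(0)|\le\Gamma$ and $|g^{(k)}|\le\Gamma$ for $1\le k\le6$.

The parabola
$$P_t(\xi)=g(t)+g'(t)(\xi-t)+\Gamma(\xi-t)^2=\Gamma\xi^2+u(t)\xi+v(t)$$
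touches the graph of $g$ from above. Indeed $P_t(\xi)-g(\xi)=(t-\xi)^2k(\xi,t)$, where
$$k(\xi,t)=\Gamma-\int_0^1(1-\sigma)\,g''(t+\sigma(\xi-t))\,\dd\sigma\in[\Gamma/2,3\Gamma/2].$$
Since $u'=g''-2\Gamma\le-\Gamma$, the map $t\mapsto u(t)$ is a bijection of $\mathbb R$.

The parties share a uniform point $(u,v)$ of a large rectangle. Alice tells Bob whether $x_2>\Gamma x_1^2+ux_1+v$. If so, he solves $u=u(t)$ and accepts with probability $w_0|u'(t)|^{-1}(v-v(t))_+^{1/2}$. Acceptance requires $0<v-v(t)<x_2-P_t(x_1)$, which confines $t,u,v$ to a range depending only on $\Gamma$. We take the rectangle to cover this range, and then take $w_0$ small enough. The acceptance probability is a fixed multiple of
$$M(x)=\int(x_2-P_t(x_1))_+^{3/2}\,\dd t .$$

Substitute $y=(t-x_1)\sqrt{k(x_1,t)}$. Differentiating $y^2=P_t(x_1)-g(x_1)$ shows that
$$j(x_1,y):=\frac{\partial t}{\partial y}=\frac{2\sqrt{k}}{2\Gamma-g''(t)} .$$
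This is bounded below, and bounded in $C^4$ on bounded sets. With $h=x_2-g(x_1)$ we get $M=0$ for $h\le0$, and otherwise
$$M=h^2\,T(x_1,h),\qquad T(x_1,h)=\int_{-1}^1(1-\sigma^2)^{3/2}j(x_1,\sigma\sqrt h)\,\dd\sigma .$$

The last integral is an even function of $\tau=\sqrt h$. For an even function $E$, the function $E'(\tau)/(2\tau)=\frac12\int_0^1E''(\sigma\tau)\dd\sigma$ is again even. So each derivative in $h$ costs two in $\tau$, and $\ell=\log T$ is bounded in $C^2$ for bounded $h\ge0$. Extend $\ell$ to $h<0$ by $6\ell(-h)-8\ell(-2h)+3\ell(-3h)$, which matches two derivatives at $0$. Then $h_+^2=Me^{-\ell}$, and the second factor is admissible by Step 1.

\medskip\noindent{\bf Step 3: squares of nondegenerate functions.}
Fix $B$. We show that the functions $q^2$ are admissible, where $q$ is real, $\|q\|_{C^6(I^*)}\le B$, and $|q|+|\nabla q|\ge1$ on $I$.

Cut $I$ into subsquares of side $1/N$, with $N$ large in terms of $B$. If $|q|\ge1/2$ at the centre of a subsquare, Step 1 applies there. Otherwise one partial derivative, say $\partial_2q$, has modulus at least $1/3$ at the centre. Let $q_0$ be the affine Taylor polynomial at that point. Put $q_1=q_0+\zeta(q-q_0)$, where $\zeta$ is a cutoff at scale $1/N$ equal to one on the subsquare. Since $|\nabla(q_1-q_0)|\lesssim B/N$, we have $|\partial_2q_1|\ge1/4$ on the whole plane.

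The zero set of $q_1$ is therefore a graph $x_2=g(x_1)$ as in Step 2, with $\Gamma$ depending only on $B$. On the subsquare,
$$q^2=\left(h_+^2+(-h)_+^2\right)\left(\int_0^1\partial_2q_1(x_1,g(x_1)+\sigma h)\,\dd\sigma\right)^2 .$$
Step 2 and its mirror image handle the first factor, and Step 1 handles the second.

\medskip\noindent{\bf Step 4: all squares.}
We show that the functions $q^2$, with $q$ real and $\|q\|_{C^6(I^*)}\le1$, are admissible.

For a dyadic square $Q=x_Q+\delta I\subseteq I$, put $q_Q(\xi)=\delta^{-2}q(x_Q+\delta\xi)$. Call $Q$ \emph{good} if $|q_Q|+|\nabla q_Q|\ge1$ on $I$. Every $x$ with $q(x)\ne0$ lies in a good square, and hence in exactly one maximal good square.

The derivatives of $q_Q$ of orders $2$ to $6$ are at most one. If $Q\ne I$ is a maximal good square, its parent contains a point where $|q|<4\delta^2$ and $|\nabla q|<2\delta$. By Taylor's theorem, $\|q_Q\|_{C^6(I^*)}\le B$ for an absolute constant $B$. This also holds for $Q=I$. Let $w$ be the constant that Step 3 gives for this $B$.

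The shared variable now selects one dyadic square, each square of side $\delta$ having probability $\frac34\delta^4$. These probabilities sum to one, because there are $\delta^{-2}$ squares of side $\delta$. Alice says whether $x\in Q$. If so, she encodes $(x-x_Q)/\delta$ as in Step 3. Bob rejects unless $x\in Q$ and $Q$ is a maximal good square, in which case he runs Step 3 for $q_Q$. His overall acceptance probability is
$$\tfrac34\delta^4\cdot w\,\delta^{-4}q(x)^2=\tfrac34w\,q(x)^2 .$$
The size of the alphabet does not depend on $Q$, so the claim follows. Put $w_1=\frac34w$.

\medskip\noindent{\bf Step 5: removing the constant factor.}
Let $\psi(x)$, $x\in I^*$, be a smooth family of unit vectors whose partial derivatives of orders $1$ to $8$ have norm at most $\epsilon_0$. Bob refines his POVM to rank-one elements $|\phi\rangle\langle\phi|$. He further treats the real and imaginary parts of each amplitude $\langle\phi|\psi(x)\rangle$ as separate outcomes. It then suffices to output $j$ with probability $q_j(x)^2$, where the $q_j$ are real and $\sum_jq_j^2=1$.

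Put $\epsilon_j=\|q_j-q_j(0)\|_{C^6(I^*)}$. The map $\psi\mapsto(q_j)_j$ is a real-linear isometry, so the Sobolev embedding $H^8\subset C^6$ gives
$$\sum_j\epsilon_j^2\lesssim\sum_j\|q_j-q_j(0)\|_{H^8(I^*)}^2\lesssim\epsilon_0^2 .$$
The constants do not depend on the dimension or on the POVM.

Let $\Omega$ be a large constant. Call $j$ \emph{small} if $|q_j(0)|\le\Omega\epsilon_j$, and \emph{large} otherwise. With $N_j=\|q_j\|_{C^6(I^*)}$ and $p=\sum_{\rm small}q_j^2$, we have
$$\|p\|_{C^2}\lesssim\sum_{\rm small}N_j^2\lesssim\Omega^2\epsilon_0^2 .$$
For large $j$ put $f_j=q_j^2/(1-p)$. These functions sum to one, and $f_j/q_j(0)^2$ is within $O(\Omega^{-1}+\Omega^2\epsilon_0^2)$ of $1$ in $C^2$. Fix $\Omega$, and then $\epsilon_0\le1$, so that $\sum_{\rm small}N_j^2\le w_1$ and all the numbers $\tilde f_j$ given by (\ref{est}) are non-negative. They sum to one, since (\ref{est}) is linear and preserves constants.

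Alice sends the message of Step 4 and, independently, the two bits of Step 1. Bob selects at most one small index, choosing $j$ with probability $N_j^2/w_1$. He runs Step 4 for $q_j/N_j$ and outputs $j$ if it accepts. If he selected no index, or if Step 4 rejects, he outputs a large $j$ with probability $\tilde f_j$.

A small $j$ occurs with probability $(N_j^2/w_1)\,w_1q_j^2/N_j^2=q_j^2$. A large $j$ occurs with probability $(1-p)f_j=q_j^2$. We have proved the following.

\medskip\noindent{\bf Proposition.} {\it There are absolute constants $\epsilon_0>0$ and $K_0$, and one encoding with $K_0$ messages, with which Bob can sample exactly the outcome of any POVM on $\psi(x)$, for any family $\psi$ as in Step 5, in any finite dimension.}

\section{Classical simulation of the spin-$s$ singlet state for all $s$}

If $(\vartheta,\varphi)\in[0,\pi]\times[0,2\pi)$ are the polar angles of $\ha$, then up to a phase
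$$|-m,\ha\rangle=e^{-i\varphi J_z}e^{-i\vartheta J_y}|-m\rangle .$$
The right side is defined for all real angles. Since $\|J_y\|=\|J_z\|=s$, its partial derivatives of order $k$ have norm at most $s^k$. Cover the rectangle of angles by $O(s^2)$ disjoint squares of side $\epsilon_0/s$. After rescaling any one of them to $I$, the Proposition applies for every $m$.

The protocol is now as follows. The parties share a uniform $m\in\{-s,\dots,s\}$, and Alice outputs $\alpha=m$. She sends the label of the square containing $(\vartheta,\varphi)$, and the encoding of her position in it. Bob uses the Proposition to sample his measurement on $|-m,\ha\rangle$. For a POVM $\{E_\beta\}$, the pair $(m,\beta)$ has probability
$$d^{-1}\langle-m,\ha|E_\beta|-m,\ha\rangle,$$
which is the quantum value. There are $O(K_0s^2)$ messages in all, and this proves (\ref{A}). Any other maximally entangled state differs from the singlet by a unitary on Bob's side, which he can absorb into his POVM.

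\section{Communication required when Bob's measurement is arbitrary}

Consider an exact two-way protocol with $K\le d^2$ transcripts. Let $\ha$ be uniform, and let Bob measure an independent Haar-random orthonormal basis $\{\phi_j\}$. (Random bases are a familiar source of communication lower bounds; see [19] and the references there.) For outputs $(m,j)$, put
$$Z=d\,|\langle\phi_j|-m,\ha\rangle|^2,\qquad W=(Z-1)\,{\bf 1}[\,|m|\le s/2\,].$$
For a fixed unit vector $\psi$, the $k$th Haar moment of $|\langle\phi_j|\psi\rangle|^2$ is $k!/[d(d+1)\cdots(d+k-1)]$. Hence, given $m$, the quantum distribution has $\langle Z\rangle=2d/(d+1)$ and $\langle Z^2\rangle\le6$. So $\langle W\rangle\to1/2$ and $\langle W^2\rangle\le6$.

For fixed $\lambda$, the transcripts partition the inputs into at most $K$ product sets $A\times B$. On each of them, each output depends only on that party's input. Write $|A|,|B|$ for their probabilities. The sets with $|A||B|<1/(100K)$ have total probability at most $1/100$. By the Cauchy--Schwarz inequality, they contribute less than $1/4$ to $\langle W\rangle$. Thus, for large $s$, some set with $|A||B|\ge1/(100K)$ gives $W$ a conditional mean of at least $1/5$.

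For this set define
$$\sigma=\frac1{|A|}\int_A{\bf 1}[\,|m(\ha)|\le s/2\,]\ |-m(\ha),\ha\rangle\langle-m(\ha),\ha|\ \dd\ha .$$
The mean of $(\sin\theta)^{-1/2}$ over a set of probability $|A|$ is $O(|A|^{-1/4})$, the worst case being two polar caps. So (\ref{decay}) gives
$${\rm Tr}\,\sigma^2\lesssim(s^2|A|)^{-1/4}\lesssim(K/s^2)^{1/4}.$$
Let $\sigma_0$ be the traceless part of $\sigma$, and let $V_j=d\langle\phi_j|\sigma_0|\phi_j\rangle$. The conditional mean of $W$ is at most the mean over $B$ of $\max_j|V_j|$.

Let $g$ be a standard complex Gaussian vector. Then $V_j$ has the law of the conditional expectation of $\langle g|\sigma_0|g\rangle$ given the direction of $g$. Gaussian hypercontractivity states that $\|P\|_p\le(p-1)\|P\|_2$ for a quadratic polynomial $P$ and $p\ge2$ [20]. Therefore $\|V_j\|_p\le p\,({\rm Tr}\,\sigma^2)^{1/2}$. H\"older's inequality with $p=\log d$ now gives
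$$\frac15\le\left(\frac{d}{|B|}\right)^{1/p}p\,({\rm Tr}\,\sigma^2)^{1/2}\lesssim(\log d)\,(K/s^2)^{1/8}.$$
Hence $K\gtrsim d^2/\log^8d$, which is (\ref{B}).

\section{Communication required when both parties measure spin}

By (\ref{fringe}), the outputs must avoid the dark fringes $\sin2\Psi=-1$. We show that Bob cannot avoid them if the directions consistent with Alice's message are too widely spread.

In this section directions are points of the sphere of \emph{radius $s$}. Distances, areas and balls $B(\ha,\rho)$ refer to that sphere, so that $\ha$ and $\hb$ are at distance $s\theta$. Treat $n$ as a real variable. Then (\ref{dF}) reads
\begin{equation}\label{eik}
\nabla_{(\hb,n)}\Psi=(c'\sin\varphi_0\;e,\ -\varphi_0),
\end{equation}
where $e$ is the unit tangent at $\hb$ of the geodesic from $\ha$. At fixed $(\hb,n)$, these vectors lie on a linear image of the surface
$$\Sigma=\{(\sin\varphi\;e,-\varphi):\ e\in S^1,\ 0<\varphi<\pi\}.$$
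This surface has positive Gaussian curvature, since its profile is strictly concave.

We use the decoupling theorem of Bourgain and Demeter [21] in the following form. Let the Fourier transform of $f$ be supported within $\delta^2$ of a compact smooth surface in $\mathbb R^3$ with definite second fundamental form. Split $f=\sum_\omega f_\omega$ by a smooth partition of unity at scale $\delta$ in frequency. Then, for every $\epsilon>0$,
\begin{equation}\label{BD}
\|f\|_4^2\le C_\epsilon\,\delta^{-\epsilon}\sum_\omega\|f_\omega\|_4^2 .
\end{equation}
The constant is uniform under linear maps that are bounded and have bounded inverse. Decoupling was applied to maximal functions in [22], and on small cubes to nonlinear phases in [23]. Part (i) below is the standard argument for curved phases [16, Ch.~IX], and part (ii) is a variant of Kaufman's projection argument [24].

\subsection{An estimate on oscillation}

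Fix a smooth cutoff $\chi=\chi(\mu,\kappa/c)$, with values in $[0,1]$ and compact support in $(-1,1)^2$. Fix also a smooth bump $\chi_0\ge0$ supported in $[3,4]$.

\medskip\noindent{\bf Lemma.} {\it Fix an integer $j\ne0$, $0<\gamma<1$ and $\epsilon>0$. Let $R$ and $s/R$ be sufficiently large, and let $\Lambda\ge1$. Let $\nu$ be a measure of mass at most one on a set of diameter at most $R$, with
\begin{equation}\label{frost}
\nu(B(\ha,\rho))\le\Lambda(\rho/R)^\gamma\qquad(1\le\rho\le R)
\end{equation}
for $\nu$-almost every $\ha$. For any measurable choice of outputs $m(\ha)$, put
$$H(\hb)=\sup_n\left|\int\chi_0(s\theta/R)\,\chi\,e^{2ij\Psi}\,\dd\nu(\ha)\right| .$$
Then, with a constant depending only on $j,\gamma,\epsilon$ and the cutoffs,}
\begin{equation}\label{osc}
R^{-2}\int H\,\dd\hb\lesssim\Lambda^{1/2}R^{(4-5\gamma)/16+\epsilon}.
\end{equation}

\noindent{\it Proof.} Split $\nu$ into pieces $\nu_l$ according to a grid of side $\tau R$ in $(\ha,m)$, where $\tau$ is a small constant. Let $h_l(\hb,n)$ be the integral over $\nu_l$, and let $\|\nu_l\|$ be the mass of $\nu_l$. On the support of the cutoffs we have $|m-n|\le4R$. So only $O(1)$ pieces contribute at any $(\hb,n)$, and $H^4\lesssim\sum_l\sup_n|h_l|^4$.

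\smallskip\noindent(i) {\it The mean square.}
Take geodesic normal coordinates about a point of the support, and let $m_0$ be a value of $m$ in the piece. Write $(\ha,m-m_0)=RX$ and $(\hb,n-m_0)=RY$, with $X,Y\in\mathbb R^3$. By section 2, $\Psi=R\,\Phi(X,Y)$, where $\Phi$ is smooth near the support of the cutoffs. It also depends smoothly on the parameters $m_0/s$ and $R/s$, up to and including $R/s=0$.

At $R/s=0$, $\Phi$ depends only on $Y-X$. By (\ref{eik}), the map $Y\mapsto\nabla_X\Phi$ is then a submersion into a linear image of $\Sigma$. As this surface has nonzero curvature, for each unit vector $v$ the function $Y\mapsto v\cdot\nabla_X\Phi$ has, at every point, either a nonzero gradient or a Hessian of rank at least two. By compactness, the same holds uniformly for
$$[\Phi(X,Y)-\Phi(X',Y)]/|X-X'|$$
when $\tau$ and $R/s$ are small.

Expand $|h_l|^2$ and use a partition of unity in $Y$. Integrate by parts in the first case, and use stationary phase in two variables in the second. This gives
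\begin{equation}\label{L2}
\int|h_l|^2\,\dd\hb\,\dd n\lesssim R^3\iint\frac{\dd\nu_l\,\dd\nu_l}{1+R|X-X'|}\lesssim\Lambda R^{3-\gamma}\|\nu_l\| .
\end{equation}
The last step sums (\ref{frost}) over dyadic $\rho$ and uses $\gamma<1$.

\smallskip\noindent(ii) {\it Directions seen from $\hb$.}
Put $\delta=R^{-1/4+\epsilon}$, where we may assume that $\epsilon$ is small. For a large constant $C_1$, let
$$\Pi(\hb)=\delta+(\nu\times\nu)\{(\ha,\ha'):\ \ha,\ha'\mbox{ subtend an angle at most }C_1\delta\mbox{ at }\hb\}.$$
Only points $\hb$ at distance comparable to $R$ from the support matter, and we integrate over these. If $\ha,\ha'$ are at distance $\rho$, the sine rule shows that the angle condition puts $\hb$ within $O(\delta R^2/\rho)$ of the great circle through them. Such $\hb$ have area $O(R^2\min(1,\delta R/\rho))$. Summing (\ref{frost}) dyadically gives
\begin{equation}\label{Pi}
R^{-2}\int\Pi\,\dd\hb\lesssim\Lambda\delta^\gamma .
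\end{equation}

\smallskip\noindent(iii) {\it The fourth moment.}
Tile $(\hb,n)$-space by cubes $Q$ of side $r=R^{1/2}$. Let $\zeta_Q$ be a cutoff equal to one on $Q$ and supported in its double. For each $\ha$ that contributes to $\zeta_Qh_l$, let $k(\ha)$ be the gradient of $2j\Psi$ at the centre of $Q$. By (\ref{eik}), all these vectors lie on one linear image, of bounded distortion, of a fixed compact part of $\Sigma$.

The derivatives of $\Psi$ of order $p\ge2$ are $O(R^{1-p})=O(r^{-p})$. So the contribution of $\ha$ to $\zeta_Qh_l$ is a plane wave of frequency $k(\ha)$, times an amplitude whose derivatives of each order $p$ are $O(r^{-p})$. Truncate its Fourier transform to the ball of radius $\delta^2=R^{2\epsilon}/r$ about $k(\ha)$. This changes it by $O(R^{-N})$ in $L^2$ and in $L^\infty$, for every $N$. Let $f$ be the $\nu_l$-integral of the truncated waves. Then (\ref{BD}) applies to $f$.

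The frequency cutoffs have kernels bounded in $L^1$. So $\|f_\omega\|_\infty$ is at most a constant times the mass of those $\ha$ for which $k(\ha)$ is within $O(\delta)$ of the piece $\omega$. By (\ref{eik}), any two such directions subtend an angle $O(\delta)$ at the centre of $Q$. Since $r/R\le\delta$, the same is true at every $\hb$ in the base of $Q$. Thus $\sum_\omega\|f_\omega\|_\infty^2\lesssim\Pi(\hb)$ for all such $\hb$. From (\ref{BD}), Cauchy--Schwarz and Plancherel's theorem,
$$\|f\|_4^4\lesssim R^\epsilon\Big(\sum_\omega\|f_\omega\|_\infty\|f_\omega\|_2\Big)^2\lesssim R^\epsilon\,\Pi(\hb)\,\|f\|_2^2 .$$

The frequencies of $f$ are bounded, so $\sup_n|f|^4\lesssim\int|f|^4\dd n$ by Bernstein's inequality. Hence
$$\int_{{\rm base}\,Q}\ \sup_{n:\,(\hb,n)\in Q}\frac{|h_l|^4}{\Pi}\,\dd\hb\lesssim R^\epsilon\|\zeta_Qh_l\|_2^2+R^{-N}\|\nu_l\| .$$
Sum over the $O(R^{3/2})$ relevant cubes and over $l$. By (\ref{L2}),
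$$R^{-2}\int H^4\,\Pi^{-1}\,\dd\hb\lesssim\Lambda R^{1-\gamma+\epsilon}.$$
H\"older's inequality and (\ref{Pi}) now bound the fourth power of the left side of (\ref{osc}) by $O(\Lambda^2R^{1-\gamma+\epsilon}\delta^\gamma)$. This proves the Lemma. \hfill$\Box$

\subsection{A test for the dark fringes}

Let $R\to\infty$ with $R/s\to0$. Choose $\ha$ uniformly, and then $\hb$ with density proportional to $\chi_0(s\theta/R)$. Under the quantum distribution, (\ref{fringe}) gives
\begin{equation}\label{chi}
\langle\chi\rangle\to\frac1{2\pi}\iint\frac{\chi(\mu,y)}{\sqrt{1-y^2}}\,\dd\mu\,\dd y .
\end{equation}
Indeed, the term $1$ in (\ref{fringe}) gives a Riemann sum for this integral. When $n$ increases by one, $2\Psi$ changes by $-2\varphi_0+o(1)$, which stays away from the multiples of $2\pi$. So $\sin2\Psi$ sums to $O(1)$ over a block of any fixed length, on which the weights and $\varphi_0$ are asymptotically constant. Its contribution therefore vanishes in the limit. The limit in (\ref{chi}) is at most one, and a suitable $\chi$ brings it arbitrarily close to one.

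The Fej\'er kernel $T_J(y)=\sum_{|j|<J}(1-|j|/J)e^{ijy}$ is non-negative and satisfies $(1-\cos y)T_J(y)\le2/J$. Put
$$V=\chi\;T_J(2\Psi+\pi/2)\ \ge0 .$$
By (\ref{fringe}), for fixed $J$ every exact simulation satisfies
\begin{equation}\label{test}
\langle V\rangle\le2/J+o(1).
\end{equation}

\subsection{The lower bounds}

Fix $0<\eta<1/5$, put $\gamma=4/5+\eta$, and fix an integer $L>2/\eta^2$. Suppose that, for arbitrarily large $s$, there is an exact one-way protocol with $K\le s^{6/5-3\eta}$ messages. We find a scale $R$ at which it violates (\ref{test}).

For fixed $\lambda$, the message partitions the sphere into at most $K$ cells. Let $N(\ha,\rho)$ be the area of the part of $\ha$'s cell that lies in $B(\ha,\rho)$. Put $R_k=s^{k/L}$ for $0\le k<L$. Assign to $(\lambda,\ha)$ the least $k$ that maximizes $N(\ha,R_k)/R_k^\gamma$.

Divide the sphere into $O(s^2/R_{L-1}^2)$ sets of diameter at most $R_{L-1}$. Within one such set and one cell, the points with $N(\ha,R_{L-1})\le t$ have area at most $t$. Take $t=R_{L-1}^2/(K\log s)$. Then, for all but a fraction $o(1)$ of the directions, the maximum is at least
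$$\frac{R_{L-1}^{2-\gamma}}{K\log s}\ge\frac{s^{2\eta-2/L}}{\log s}.$$
Since $N(\ha,\rho)\le\pi\rho^2$, the maximizing scale of these directions is at least $s^\eta$. Hence a single scale $R=R_k\ge s^\eta$ is assigned on an event $\mathcal E$ of probability at least $1/(2L)$ in $(\lambda,\ha)$. We run the test at this scale, with $J=10L$ and with the limit in (\ref{chi}) at least $1-1/(4L)$.

Divide the sphere into $O(s^2/R^2)$ sets $U$ of diameter at most $R$. Fix $\lambda$, a cell and a set $U$. Let $N^*$ be the area of the part of the cell within distance $R$ of $U$. If $N^*>0$, let $\nu$ be area divided by $N^*$, restricted to the points of the cell that lie in $U$ and satisfy $\mathcal E$. For such a point, rounding $\rho\in[1,R]$ up to the next scale gives
$$N(\ha,\rho)\le s^{1/L}(\rho/R)^\gamma N(\ha,R)\le s^{1/L}(\rho/R)^\gamma N^* .$$
So (\ref{frost}) holds with $\Lambda=s^{1/L}$.

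Given $\lambda$ and the cell, Bob's output depends only on $\hb$, so it is covered by the supremum in the Lemma. The numbers $N^*$ sum to $O(s^2)$ over all cells and sets $U$. Taking $\epsilon=\eta/16$ in (\ref{osc}), we get for $0<|j|<J$
$$\left|\langle{\bf 1}_{\mathcal E}\,\chi\,e^{2ij\Psi}\rangle\right|\lesssim s^{1/(2L)}R^{-\eta/4}\le s^{1/(2L)-\eta^2/4}\to0 .$$
Only the constant term of the Fej\'er kernel survives on $\mathcal E$. As $V\ge0$,
$$\langle V\rangle\ge\langle{\bf 1}_{\mathcal E}V\rangle=\langle{\bf 1}_{\mathcal E}\,\chi\rangle+o(1)\ge\frac1{4L}-o(1).$$
But (\ref{test}) gives $\langle V\rangle\le1/(5L)+o(1)$, a contradiction. Since $\eta$ is arbitrary, (\ref{C}) follows.

For a two-way protocol, take $R=s^{1-\eta}$, $J=10$, and the limit in (\ref{chi}) at least $1/2$. For each product set $A\times B$ of a transcript and each $U$, let $\nu$ be area on $A\cap U$ divided by $\pi R^2$. It satisfies (\ref{frost}) with $\Lambda=1$ and any $\gamma<1$. Hence $|\langle\chi e^{2ij\Psi}\rangle|\lesssim KR^{-1/16+\eta}$ for $0<|j|<J$. If this bound tended to zero, we would have $\langle V\rangle\ge1/2-o(1)$, contrary to (\ref{test}). So two-way protocols need at least $(1/16-o(1))\log_2d$ cbits.

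\section{Conclusion}

Spin measurements on the spin-$s$ singlet state can be simulated exactly, for every $s$, with $2\log_2d+O(1)$ cbits in the worst case. For general measurements on the same state the cost is infinite as soon as $s\ge3/2$ [8]. Restricting the sender alone to spin observables is enough to remove this obstruction, and the cost is then $(2+o(1))\log_2d$. For the joint distribution, one-way communication and large $d$, the bound (\ref{C}) proves and exceeds the lower bound conjectured in [12]. In particular, no one-way protocol with the $\log_2d$ cbits of [11] can reproduce that distribution for large $d$.

Two questions remain. We have not evaluated the additive constant in (\ref{A}). Our construction makes it large, so for $s=1/2$ the protocols of [5, 6] are better, and for $s=1$ we claim no improvement on [8]. Also, when both parties measure spin, we have located the one-way coefficient of $\log_2d$ only between $6/5$ and $2$.

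\end{document}
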